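\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{0.5em}{}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\MT}{\mathcal{T}}
\newcommand{\MK}{\mathcal{K}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MZ}{\mathcal{Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

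\title{Consecutive hypergraph varieties beyond forests,\\ their minimal matroids, and radicality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ determines the variety of matrices whose columns are linearly dependent along every three-vertex path of $G$. Clarke, Grace, Mohammadi and Motwani found its irreducible components when $G$ is a forest and the matrices have rank at most three. We strengthen their theorem in three ways: (1) we find the components and the minimal matroids for every graph with no induced cycle of length six or more; (2) we allow any bound $r\ge3$ on the rank, or none; and (3) we prove that their ideals are radical, so that their decomposition is a primary decomposition of the ideal itself. Our description of the components fails for every graph outside this class, and arbitrary graphs give rise to all realization spaces of rank three.
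\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Determinantal hypergraph varieties link conditional independence models, point and line configurations, and ideals of minors. Each of them is a union of matroid varieties, but there are few infinite families for which one knows which matroids give the components. It is rarer still to know that the defining minors generate a radical ideal.

We study both questions for \emph{consecutive hypergraphs}. Let $G$ be a graph on $[n]$ and let $3\le r\le d$. The variety $V_{\Delta_{G,r}}$ consists of the complex $d\times n$ matrices of rank at most $r$ in which the columns $x_u,x_v,x_w$ are dependent whenever $uv$ and $vw$ are edges of $G$. For a forest $G$ and $r=3$, Clarke, Grace, Mohammadi and Motwani \cite[Theorems 6.11, 6.20 and 6.22]{CGMM} showed that the irreducible components correspond bijectively to the minimal matroids. They indexed these matroids by \emph{prime collections} and realized them over $\mathbb R$.

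A graph is \emph{$5$-chordal} if it has no induced cycle of length at least six. Besides forests, this class contains all chordal graphs, chordal bipartite graphs, cographs and cocomparability graphs. Definition~\ref{def:prime} extends prime collections to these graphs by two explicit conditions.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $G$ be $5$-chordal and let $3\le r\le d$. The irreducible components of $V_{\Delta_{G,r}}$ are the varieties of the minimal matroids for $\Delta_{G,r}$. These matroids are indexed by the prime collections of $G$, which depend on neither $r$ nor $d$, and they are realizable over $\QQ$.
\end{theorem*}

We also give the dimension of each component. The case $r=d$ imposes no rank condition, and for $r\geq4$ the statement goes beyond \cite{CGMM} even for forests.

The result of \cite{CGMM} decomposes only the radical of the hypergraph ideal. We show that taking the radical is unnecessary.

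\begin{theorem*}[Theorems~\ref{thm:radical} and~\ref{thm:config}]
For every forest $G$ and every $d\ge3$, the ideal $I_{\Delta_{G,3}}$ is radical. It is therefore the intersection of the prime ideals of its minimal matroids. The circuit ideal of every forest-like configuration is also radical.
\end{theorem*}

The closest earlier results that we know are the following. Ho\c{s}ten and Sullivant \cite{HS} gave the prime decomposition of the ideal of adjacent maximal minors, which covers paths with $d=3$. Mohammadi and Rauh \cite{MR} treated block adjacent hypergraphs. The results of \cite{CGMM} on forest-like configurations have been extended to nilpotent matroids \cite{LM24} and to cactus configurations \cite{LMV}, with equations given up to radical. There are also algorithms that decompose individual circuit varieties \cite{LM25}, and decompositions of grid hypergraph varieties \cite{AALMS}. For the related Lov\'asz--Saks--Schrijver ideals of forests, radicality is due to Conca and Welker \cite{CW} and the components were found by Liwski \cite{Liw}. We know of no extension of the decomposition in \cite{CGMM} to a class of graphs containing the forests, and of no earlier proof of radicality for all forests.

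\medskip
\noindent\textbf{Strategy.}
\begin{itemize}
\item[(i)] Attach an irreducible matroid variety to each choice of loops and connected parallel classes (\S\ref{sec:clouds} and \S\ref{sec:real}).
\item[(ii)] Show by a parity argument that these varieties cover $V_{\Delta_{G,r}}$ when $G$ is $5$-chordal (\S\ref{sec:cover}).
\item[(iii)] Decide which of them are redundant by means of explicit deformations (\S\ref{sec:main}).
\item[(iv)] For forests, identify the ideal locally with a binomial edge ideal, and pass from local to global by a vanishing theorem (\S\ref{sec:radical}).
\end{itemize}
Clouds and prime collections come from \cite{CGMM}, and perturbation arguments are used there and in \cite{HS}. Irreducibility and realizability in step (i) follow the inductive constructions of \cite[\S5]{CGMM} and \cite{LM24}. The cohomology chase along Eagon--Northcott complexes in step (iv) is a standard technique; compare \cite{GLP}.

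The hypotheses cannot simply be dropped. The covering in step (ii) holds only for $5$-chordal graphs (Proposition~\ref{prop:converse}). For arbitrary graphs, the bijection between components and minimal matroids fails (Theorem~\ref{thm:universal}). Radicality already fails for the $5$-cycle (Example~\ref{ex:nonradical}). We do not settle radicality for chordal graphs or for $r>3$.

\medskip
\noindent\textbf{Outline of paper.} Notation is fixed in \S\ref{sec:pre}. In \S\ref{sec:coll} we construct the candidate matroids, and in \S\ref{sec:main} we select the minimal ones. Radicality is proved in \S\ref{sec:radical}. Graphs with long induced cycles are treated in \S\ref{sec:long}.

\section{Preliminaries}\label{sec:pre}

\subsection{Hypergraph varieties.}
Fix integers $3\le r\le d$. For a $d\times n$ matrix $X$, we write $x_v$ for its $v$th column and $X_F$ for the submatrix with columns in $F\subseteq[n]$. When the entries are indeterminates, $I_t(X_F)\subseteq\CC[X]$ is the ideal of $t$-minors of $X_F$.

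Let $G$ be a simple graph on $[n]$. We write $N_G(v)$ for the set of neighbors of $v$, and put $N_G[v]=N_G(v)\cup\{v\}$. Let $P_2(G)$ consist of the vertex sets of the three-vertex paths of $G$, induced or not.

\begin{definition}
The \emph{consecutive hypergraph} $\Delta=\Delta_{G,r}$ consists of the inclusion-minimal members of $P_2(G)\cup\binom{[n]}{r+1}$. Its ideal is
\[
I_\Delta=I_{r+1}(X)+\sum_{F\in P_2(G)}I_3(X_F),
\]
and $V_\Delta\subseteq\CC^{d\times n}$ is the zero set of this ideal.
\end{definition}

For a forest $G$, the hypergraph $\Delta_{G,3}$ is the one denoted $\Delta_G$ in \cite{CGMM}.

\subsection{Matroid varieties and minimal matroids.}
We follow \cite{Oxl} for matroid terminology. The column matroid of $X\in\CC^{d\times n}$ is $M_X$. A matroid $M$ on $[n]$ has realization space $\Gamma_M=\{X:M_X=M\}$, variety $V_M=\overline{\Gamma_M}$, and ideal $I_M=I(V_M)$.

As in \cite{CGMM}, $M\le N$ means that all dependent sets of $M$ are dependent in $N$. Equivalently, $\rk_M A\ge\rk_N A$ for all $A$. A matroid is \emph{dependent for $\Delta$} if each member of $\Delta$ is dependent in it. A \emph{minimal matroid for $\Delta$} is a minimal one among all matroids dependent for $\Delta$, whether realizable or not.

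\begin{lemma}\label{lem:nbhd}
A matroid $M$ is dependent for $\Delta_{G,r}$ if and only if $\rk M\le r$ and $\rk_M N_G[v]\le2$ for every non-loop $v$.
\end{lemma}

\begin{proof}
A path whose middle vertex is a loop is dependent. If $v$ is not a loop, then the paths with middle vertex $v$ are all dependent exactly when $N_G(v)$ has rank at most one in $M/v$.
\end{proof}

\section{Collections and their matroids}\label{sec:coll}

\subsection{Clouds and lines.}\label{sec:clouds}
Until \S\ref{sec:cover}, the graph $G$ is arbitrary.

\begin{definition}
A \emph{collection} $\MS=(S,\Pi)$ consists of a subset $S\subseteq[n]$ and a partition $\Pi$ of the vertices of $H=G-S$ into sets that induce connected subgraphs. The parts of $\Pi$ are the \emph{clouds}.
\begin{itemize}
\item An edge of $H$ is \emph{long} if its ends are in different clouds. The multigraph $H/\Pi$ has the clouds as vertices and the long edges as edges. Two parallel edges count as a cycle.
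\item We generate an equivalence relation on long edges by declaring $e\sim f$ if $e$ and $f$ have a common end in $H$, or lie on a common cycle of $H/\Pi$. The \emph{line} of a class is the union of the clouds met by its edges.
\item The \emph{incidence graph} $B_\MS$ is the bipartite graph that joins each class to the clouds in its line.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:forest}
The graph $B_\MS$ is a forest.
\end{lemma}

\begin{proof}
Each class forms a connected subgraph of $H/\Pi$. Suppose that $B_\MS$ has a cycle through the clouds $C_1,\dots,C_m$. Join $C_i$ to $C_{i+1}$, with indices modulo $m$, by a path of $H/\Pi$ in the class lying between them on that cycle. These paths lie in distinct classes, so together they form a closed trail. This trail contains a cycle of $H/\Pi$. All edges of that cycle are equivalent, so it is contained in one of the paths, which is absurd.
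\end{proof}

Thus each line contains at least two clouds, and the lines of two distinct classes share at most one cloud. We identify classes with their lines. A vertex $v$ of $H$ is \emph{outer} if it is an end of a long edge, and \emph{inner} otherwise. The long edges at an outer vertex $v$ determine a single line $L(v)$, and
\begin{equation}\label{eq:nbhd}
N_H[v]\subseteq L(v)\ \text{ if $v$ is outer},\qquad N_H[v]\text{ lies in one cloud if $v$ is inner}.
\end{equation}

\subsection{Realization spaces.}\label{sec:real}
Call a matroid on $[n]$ \emph{compatible} with $\MS$ if it has rank at most $r$, its set of loops is $S$, each cloud has rank one, and each line has rank at most two. By \eqref{eq:nbhd} and Lemma~\ref{lem:nbhd}, a compatible matroid is dependent for $\Delta$.

Let $W_\MS$ be the variety of tuples $(E,(P_C),(Q_L),X)$ of the following kind.
\begin{itemize}
\item $E\subseteq\CC^d$ is a subspace of dimension $r$.
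\item For each cloud $C$ and each line $L$, the subspaces $P_C,Q_L\subseteq E$ have dimensions $1$ and $2$, respectively, and $P_C\subseteq Q_L$ whenever $C\subseteq L$.
\item $x_v\in P_C$ for $v\in C$, and $x_s=0$ for $s\in S$.
\end{itemize}
Root each tree of $B_\MS$ at a cloud. Choosing the subspaces from the roots outwards exhibits $W_\MS$ as a vector bundle over a tower of projective bundles over a Grassmannian. Hence $W_\MS$ is irreducible and rational over $\QQ$. Its projection $V_\MS\subseteq\CC^{d\times n}$ is closed and irreducible.

Let $M_\MS$ be the matroid of a general point of $V_\MS$. Then $M_\MS\le M_X$ for every $X\in V_\MS$. Note also that $X\in V_\MS$ whenever $M_X$ is compatible with $\MS$.

\begin{proposition}\label{prop:MS}
Let $\MS$ be a collection.
\begin{itemize}
\item[\rm(a)] $M_\MS$ is compatible with $\MS$, and $M_\MS\le M$ for every matroid $M$ compatible with $\MS$.
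\item[\rm(b)] The parallel classes of $M_\MS$ are the clouds. Three vertices in distinct clouds are dependent if and only if some line contains all three.
\item[\rm(c)] $V_\MS=V_{M_\MS}\subseteq V_\Delta$, and $M_\MS$ is realizable over $\QQ$.
\item[\rm(d)] Let $p$ be the number of clouds, and let $\rho$ be the number of lines plus the number of components of $H$. Then
\[
\dim V_\MS=n-|S|+p+(r-2)\rho+(d-r)\min(r,\rho).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $M$ be compatible with $\MS$ and fix $E$. We build $X\in V_\MS$ one column at a time, keeping $\rk X_A\ge\rk_MA$ for all sets $A$ of columns already chosen. We start with $x_s=0$ for $s\in S$. Two kinds of step preserve the inequalities. If $x_e$ is general in $E$, then
\[
\rk X_{A\cup e}=\min(\rk X_A+1,r)\ge\rk_M(A\cup e).
\]
If $e\in\cl_M(F)$ for a set $F$ of columns already chosen, and $x_e$ is general in the span of $X_F$, then
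\[
\rk X_{A\cup e}=\min(\rk X_A+1,\rk X_{A\cup F})\ge\rk_M(A\cup e).
\]

Place one vertex of each root cloud by the first kind of step. Whenever a vertex $u$ of a cloud has been placed, place the rest of that cloud by the second kind of step with $F=\{u\}$. On reaching a line $L$, take $u$ in its parent cloud. Since $u$ is not a loop and $\rk_ML\le2$, there is a vertex $w$ in a child cloud of $L$ with $L\subseteq\cl_M\{u,w\}$. Place $w$ by the first kind of step. Then place one vertex of each remaining child cloud by the second kind, with $F=\{u,w\}$. The result lies in $V_\MS$, so $M_\MS\le M_X\le M$.

Distinct lines share at most one cloud. Hence there is a compatible matroid $M_0$ of rank at most three whose parallel classes and dependent triples are as in (b). The dependencies listed in (b) hold throughout $V_\MS$, as do the upper bounds on ranks required for compatibility. Together with $M_\MS\le M_0$, this proves (a) and (b).

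By (a), $\Gamma_{M_\MS}$ is contained in $V_\MS$, and it is dense there by the definition of $M_\MS$. The rational points of $W_\MS$ are dense. This gives (c).

Finally, let $H$ have $c$ components, so that $B_\MS$ has $c$ trees, and let $\ell$ be the number of lines. The tower gives
\[
\dim W_\MS=r(d-r)+c(r-1)+\ell(r-2)+(p-c)+n-|S|.
\]
A general $X\in V_\MS$ has rank $k=\min(r,\rho)$, since each root and each line contributes one new general direction in $E$. Such an $X$ determines every $P_C$ and $Q_L$, and the choices of $E$ form a family of dimension $(r-k)(d-r)$. Subtracting gives (d).
\end{proof}

\subsection{The covering property.}\label{sec:cover}
Let $M$ be dependent for $\Delta$. Its collection $\MS(M)$ is defined as follows. The set $S$ consists of the loops of $M$. The clouds are the components of the spanning subgraph of $H=G-S$ formed by the edges whose ends are parallel in $M$. Thus an edge of $H$ is long exactly when it is independent in $M$.

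\begin{proposition}\label{prop:cover}
If $G$ is $5$-chordal and $M$ is dependent for $\Delta$, then $M$ is compatible with $\MS(M)$. In particular $M_{\MS(M)}\le M$, and $V_\Delta=\bigcup_\MS V_\MS$.
\end{proposition}

\begin{proof}
We must show that equivalent long edges span the same flat of $M$. By Lemma~\ref{lem:nbhd}, a long edge at $v$ spans $\cl_M N_H[v]$. This settles the case of edges with a common end.

Fix a cloud $C$. We say that an edge of $H$ \emph{leaves} $C$ if exactly one of its ends is in $C$. Such an edge is long.

\medskip
\noindent\textbf{Claim.} \emph{The edges of an induced cycle $Z$ of $H$ that leave $C$ all span the same flat.}

We may assume that some edge of $Z$ leaves $C$. Since $|Z|\le5$, the cycle splits into two or four arcs, alternately inside and outside $C$. If there are four arcs, then at least three are single vertices, and these link the four leaving edges by common ends. If there are two arcs and one is a single vertex, then the two leaving edges have a common end.

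Otherwise the outside arc is $q_1,\dots,q_m$ with $m\in\{2,3\}$, and the leaving edges are $e=uq_1$ and $f=wq_m$ with $u,w\in C$. The vertex $q_2$ lies in both $N_H[q_1]$ and $N_H[q_m]$. Hence $\cl_M e$ and $\cl_M f$ both contain $C$ and $q_2$. If $q_2$ is not parallel to $u$, then both flats equal $\cl_M\{u,q_2\}$. If $q_2$ is parallel to $u$, then it is parallel to neither $q_1$ nor $q_m$. In that case $m=3$, and $e,q_1q_2,q_2q_3,f$ is a chain of long edges with common ends. This proves the claim.

\medskip
Now fix a flat $\lambda$ of rank two, and let $\Omega$ be the set of edges that leave $C$ and span $\lambda$. Every cycle has an even number of edges leaving $C$. By the claim, every induced cycle of $H$ therefore has an even number of edges in $\Omega$. Splitting along chords writes any cycle as a sum modulo $2$ of induced cycles, so the same holds for all cycles of $H$.

Let $e,f$ be the two edges at $C$ of a cycle of $H/\Pi$. Since clouds are connected, this cycle lifts to a cycle of $H$ whose only edges leaving $C$ are $e$ and $f$. Taking $\lambda=\cl_Me$ gives $f\in\Omega$, so $\cl_Mf=\cl_Me$. As $C$ was arbitrary, all edges of a cycle of $H/\Pi$ span the same flat.

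Thus $M$ is compatible with $\MS(M)$. The remaining assertions follow from Proposition~\ref{prop:MS}, taking $M=M_X$ for $X\in V_\Delta$ to obtain the last one.
\end{proof}

\section{Minimal matroids and irreducible components}\label{sec:main}

\subsection{Prime collections.}
The first condition below prevents a cloud from splitting. The second prevents a zero column from becoming nonzero.

\begin{definition}\label{def:prime}
A collection $\MS=(S,\Pi)$ is \emph{prime} if it satisfies both of the following.
\begin{itemize}
\item[(P1)] Whenever a cloud is partitioned into nonempty sets $C_1$ and $C_2$, there are outer vertices $v,w$ with $L(v)\ne L(w)$ such that each of $N_H[v]$ and $N_H[w]$ meets both $C_1$ and $C_2$.
\item[(P2)] For each $s\in S$, the set $N_G(s)\setminus S$ contains either three vertices in distinct clouds that are not on a common line, or two outer vertices $u,w$ with $w\notin L(u)$ and $u\notin L(w)$.
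\end{itemize}
\end{definition}

\begin{remark}
Suppose that $G$ is a forest. Then (P1) says that every vertex of a cloud of size at least two is outer. Given this, (P2) says that each $s\in S$ has at least three neighbors in $H$, or exactly two, neither of which is isolated in $H$. These are the conditions of \cite[Definitions 6.3 and 6.4]{CGMM}.
\end{remark}

\begin{theorem}\label{thm:main}
Let $G$ be $5$-chordal, let $3\le r\le d$, and put $\Delta=\Delta_{G,r}$. The map $\MS\mapsto M_\MS$ is a bijection from the prime collections of $G$ to the minimal matroids for $\Delta$, and
\[
V_\Delta=\bigcup_{\MS\ \mathrm{prime}}V_{M_\MS}
\]
is an irredundant irreducible decomposition. Each $M_\MS$ is realizable over $\QQ$, and $\dim V_{M_\MS}$ is given by Proposition~\ref{prop:MS}{\rm(d)}.
\end{theorem}

\begin{proof}
We use Lemmas~\ref{lem:minimal} and~\ref{lem:deform} below. By Proposition~\ref{prop:cover}, every component of $V_\Delta$ is one of the finitely many irreducible closed sets $V_\MS$. By Lemma~\ref{lem:deform}, its collection is prime. This gives the displayed equality.

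A collection can be recovered from its matroid by Proposition~\ref{prop:MS}. If $\MS,\MT$ are prime and $V_\MS\subseteq V_\MT$, then $M_\MT\le M_\MS$. Lemma~\ref{lem:minimal} then gives $\MS=\MT$, so the union is irredundant.

The same lemma shows that prime collections give minimal matroids. Conversely, let $M$ be minimal. Proposition~\ref{prop:cover} forces $M=M_{\MS(M)}$, so $M=M_X$ for some $X\in V_\Delta$. This point lies in $V_\MT$ for some prime $\MT$. Hence $M_\MT\le M$, and minimality gives equality. The last assertions are contained in Proposition~\ref{prop:MS}.
\end{proof}

\begin{example}\label{ex:C5}
Let $G$ be the $5$-cycle. If $S=\emptyset$, then there is at most one line, so (P1) forces all clouds to be singletons. This collection gives the matrices of rank at most two. If $|S|=1$, then $H$ is a path $a,b,c,e$, and the only prime choice has clouds $\{a\},\{b,c\},\{e\}$. Larger sets $S$ violate (P2). Thus $V_\Delta$ has six components for all $r$ and $d$. For $r=d=3$, one has dimension $12$ and five have dimension $10$.
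\end{example}

\subsection{Minimality and redundancy.}
In the next two lemmas, $G$ is $5$-chordal.

\begin{lemma}\label{lem:minimal}
If $\MS$ is prime, then $M_\MS$ is a minimal matroid for $\Delta$.
\end{lemma}

\begin{proof}
Let $M\le M_\MS$ be dependent for $\Delta$, and put $\MT=\MS(M)$. By Proposition~\ref{prop:cover}, it suffices to show that $\MT=\MS$.

The loops of $M$ lie in $S$. Suppose that some $s\in S$ is not a loop of $M$, so that $\rk_MN_G[s]\le2$. The first alternative in (P2) would give a triple in $N_G(s)$ that is independent in $M_\MS$, and hence in $M$. So the second alternative holds, say for $u,w$. Choose a long edge $uu'$ of $\MS$. The set $\{u,u',w\}$ is independent in $M_\MS$, and hence in $M$. The paths $s,u,u'$ and $u,s,w$ give
\[
s\in\cl_M\{u,u'\}\cap\cl_M\{u,w\}=\cl_M\{u\}.
\]
By symmetry $s\in\cl_M\{w\}$. This is impossible, since $s$ is not a loop and $\{u,w\}$ is independent. Thus $\MS$ and $\MT$ have the same set $S$.

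Elements parallel in $M$ are parallel in $M_\MS$, so each cloud $C$ of $\MS$ is a union of clouds of $\MT$. Suppose that it is a union of at least two. Since $C$ is connected, these lie in one tree of $B_\MT$. Take the smallest subtree containing them. Let $C_1$ be a leaf of this subtree, which is one of these clouds, and let the line $L'$ of $\MT$ be its neighbor in the subtree. Put $C_2=C\setminus C_1$.

If $N_H[v]$ meets both $C_1$ and $C_2$, then $v$ is outer for $\MT$. Its line in $\MT$ contains $C_1$ and another cloud of the subtree, so that line is $L'$. For the vertices $v,w$ supplied by (P1), we obtain $N_H[v]\cup N_H[w]\subseteq L'$. This union therefore has rank at most two in $M$, and hence in $M_\MS$. But in $M_\MS$ its closure contains the distinct lines $L(v)$ and $L(w)$, contradicting Proposition~\ref{prop:MS}(b).
\end{proof}

\begin{lemma}\label{lem:deform}
If $\MS$ is not prime, then $V_\MS$ is not an irreducible component of $V_\Delta$.
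\end{lemma}

\begin{proof}
Take any $X\in\Gamma_{M_\MS}$, and lift it to $(E,(P_C),(Q_L),X)\in W_\MS$. We construct a polynomial curve $X(t)$ in $V_\Delta$ with $X(0)=X$ and $X(t)\notin V_\MS$ for $t\ne0$. It follows that $V_\MS$ lies in the closure of $V_\Delta\setminus V_\MS$, so it is not a component. All columns will stay in $E$, so only the neighborhood condition of Lemma~\ref{lem:nbhd} needs checking.

\medskip
\noindent\textbf{Case 1.} Condition (P2) fails at $s$. Put $A=N_G(s)\setminus S$. Then $\rk X_A\le2$. Call $u\in A$ \emph{bad} if it is outer and $A\not\subseteq L(u)$.

If $u$ is bad, then $A\cap L(u)$ lies in the cloud of $u$. Indeed, otherwise $X_A$ would span $Q_{L(u)}$, and Proposition~\ref{prop:MS}(b) would give $A\subseteq L(u)$. Two bad vertices in different clouds would thus satisfy the second alternative of (P2). So all bad vertices lie in one cloud.

Put $z=x_u$, where $u$ is bad if a bad vertex exists, and is any element of $A$ otherwise. If $A$ is empty, take any nonzero $z\in E$. Then $X_A$ and $z$ together have rank at most two, and $z\in Q_{L(w)}$ for every outer $w\in A$. Replace $x_s$ by $tz$. By \eqref{eq:nbhd}, the resulting matrix lies in $V_\Delta$. For $t\ne0$ it is not in $V_\MS$.

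\medskip
\noindent\textbf{Case 2.} Condition (P1) fails for $C=C_1\sqcup C_2$. Say that $v$ \emph{straddles} if $N_H[v]$ meets both $C_1$ and $C_2$. All straddling outer vertices have the same line $L$. This line contains $C$, and we put $Q=Q_L$. If no outer vertex straddles, let $Q$ be any plane with $P_C\subset Q\subseteq E$, and regard every line as different from $L$.

Let $D$ be a component of $H-C$ with a neighbor in $C$. It is a union of clouds, and any two edges from $D$ to $C$ lie on a cycle of $H/\Pi$. Hence these edges determine a single line $L_D$.

\medskip
\noindent\textbf{Claim.} \emph{If $L_D\ne L$, then $D$ has neighbors in only one of $C_1$ and $C_2$.}

Let $R\subseteq C$ be the set of neighbors of $D$, and suppose that $R$ meets both parts. An end of an edge between $D$ and $C$ is outer with line $L_D$, so it does not straddle. Take a shortest path inside $C$ from $R\cap C_1$ to $R\cap C_2$, with ends $w_1,w_2$. It is induced, and its interior avoids $R$. It contains an edge between $C_1$ and $C_2$. Both ends of that edge straddle, so neither is in $R$, and the path has at least four vertices.

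Next take a shortest path from $w_1$ to $w_2$ with interior in $D$. It has at least two interior vertices, because a single one would straddle. The two paths form an induced cycle of length at least six. This contradiction proves the claim.

\medskip
Let $A$ be the union of $C_2$ and all components $D$ with $L_D\neq L$ that have a neighbor in $C_2$. Choose $q\in Q\setminus P_C$ and a linear form $\varphi$ that does not vanish on $P_C$. The linear map $g_t(x)=x+t\varphi(x)q$ sends $Q$ into $Q$ and $E$ into $E$. Define $X(t)$ by applying $g_t$ to the columns in $A$.

We check that $N_H[v]$ has rank at most two in $X(t)$ for each vertex $v$ of $H$. This is clear if $N_H[v]$ is contained in $A$ or disjoint from $A$. There are three possibilities.
\begin{itemize}
\item $N_H[v]$ misses $C$. Then it lies in one component of $H-C$, so it is contained in $A$ or disjoint from $A$.
\item $N_H[v]$ meets $C$, and either $v$ is inner or $L(v)=L$. Then all its columns stay in $Q$.
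\item $N_H[v]$ meets $C$, and $v$ is outer with $L(v)\ne L$. Then $N_H[v]$ meets exactly one part $C_i$. Each of its vertices outside $C$ lies in a component $D$ that has $L_D=L(v)$ and a neighbor in $C_i$. So $N_H[v]\subseteq A$ if $i=2$, and by the claim $N_H[v]\cap A=\emptyset$ if $i=1$.
\end{itemize}
Hence $X(t)\in V_\Delta$. For $t\ne0$ the cloud $C$ has rank two in $X(t)$, so $X(t)\notin V_\MS$.
\end{proof}

\section{Radicality}\label{sec:radical}

In this section $r=3$, and $R=\CC[X]$ carries the $\mathbb Z^n$-grading by columns.

\begin{theorem}\label{thm:radical}
Let $G$ be a forest and let $d\ge3$. Then $I_{\Delta_{G,3}}$ is radical. Its minimal primary decomposition is
\[
I_{\Delta_{G,3}}=\bigcap_{\MS\ \mathrm{prime}}I_{M_\MS}.
\]
\end{theorem}

We first treat $d=3$, where a multigraded ideal defines a subscheme of $\PP=(\PP^2)^n$. The main point is that the minors generate every form of positive multidegree that vanishes on this subscheme.

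\subsection{A saturation criterion.}
We use two standard results. Write $\mathbf 1_A\in\mathbb Z^n$ for the indicator vector of $A$.
\begin{itemize}
\item For $d=3$ and $|F|\ge3$, the Eagon--Northcott complex is a multigraded free resolution of $R/I_3(X_F)$ of length $|F|-2$. Its term of index $0$ is $R$. For $i\ge1$, its $i$th term is a direct sum of modules $R(-\mathbf 1_A)$ with $A\subseteq F$ and $|A|=i+2$. See \cite[\S A2.6]{Eis}.
\item The acyclicity lemma of Peskine and Szpiro \cite[Lemma 20.11]{Eis} has the following special case. Let $0\to K_c\to\dots\to K_0$ be a complex of finite free modules over a Noetherian local ring of depth at least $c$. If its homology in positive degrees has finite length, then that homology vanishes.
\end{itemize}

\begin{proposition}\label{prop:saturation}
Let $d=3$, let $F_1,\dots,F_m\subseteq[n]$ have at least three elements each, and put $J=\sum_jI_3(X_{F_j})$. Let $Y\subseteq\PP$ be the subscheme defined by $J$. Assume that
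\begin{itemize}
\item[\rm(i)] $\operatorname{codim}Y\ge c:=\sum_j(|F_j|-2)$, and
\item[\rm(ii)] $\sum_j\max(|F_j\cap U|-1,0)\le2|U|-2$ for every nonempty $U\subseteq[n]$.
\end{itemize}
Then $J_a=H^0(\PP,\mathcal I_Y(a))$ whenever $a_v\ge1$ for all $v$.
\end{proposition}

\begin{proof}
Let $\MK_\bullet$ be the complex of vector bundles on $\PP$ obtained from the tensor product of the $m$ Eagon--Northcott complexes. It has length $c$, and its zeroth homology is $\MO_Y$. At a point outside $Y$, one of the factors is split exact, so the homology of $\MK_\bullet$ is supported on $Y$.

Suppose that there is homology in positive degrees, and localize at the generic point of a component of its support. By (i), the local ring is regular of dimension at least $c$. The acyclicity lemma gives a contradiction. Hence $\MK_\bullet$ resolves $\MO_Y$.

\medskip
\noindent\textbf{Claim.} \emph{$H^{i-1}(\PP,\MK_i(a))=0$ for all $i\ge2$.}

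The bundle $\MK_i$ is a direct sum of line bundles $\MO(-b)$, where
\[
b=\sum_{j\in K}\mathbf 1_{A_j},\qquad K\subseteq[m],\qquad A_j\subseteq F_j,\qquad |A_j|\ge3,\qquad \sum_{j\in K}(|A_j|-2)=i.
\]
In particular $|K|\le i$. Put $U=\{u:a_u-b_u\le-3\}$. By the K\"unneth formula, $\MO(a-b)$ can have cohomology only in degree $2|U|$. If $U=\emptyset$, this degree is not $i-1$. Otherwise, since $b_u\ge a_u+3\ge4$ for $u\in U$, condition (ii) gives
\[
4|U|\le\sum_{j\in K}|A_j\cap U|\le|K|+\sum_j\max(|F_j\cap U|-1,0)\le i+2|U|-2.
\]
Thus $2|U|\le i-2$, which proves the claim.

\medskip
For $i\ge1$, let $\MZ_i=\ker(\MK_i\to\MK_{i-1})$. The sequences $0\to\MZ_{i+1}\to\MK_{i+1}\to\MZ_i\to0$ and the claim give injections
\[
H^1(\MZ_1(a))\hookrightarrow H^2(\MZ_2(a))\hookrightarrow H^3(\MZ_3(a))\hookrightarrow\cdots.
\]
The terms are eventually zero, so $H^1(\MZ_1(a))=0$. Hence $H^0(\MK_1(a))\to H^0(\mathcal I_Y(a))$ is surjective. Its image is $J_a$.
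\end{proof}

Condition (ii) will come from the following count.

\begin{lemma}\label{lem:count}
If $F_1,\dots,F_m$ are the vertex sets of edge-disjoint subtrees of a forest, then
\[
\sum_j\max(|F_j\cap U|-1,0)\le|U|-1
\]
for every nonempty set $U$ of vertices.
\end{lemma}

\begin{proof}
Root each tree, and order all vertices so that parents precede children. Delete the first vertex from each nonempty set $F_j\cap U$. A vertex that remains in $F_j\cap U$ is not the top vertex of $F_j$, so the edge to its parent belongs to the $j$th subtree. The remaining sets are therefore disjoint. None of them contains the first vertex of $U$.
\end{proof}

\subsection{Forests and forest-like configurations.}
The \emph{binomial edge ideal} of a graph is generated by those $2$-minors of a generic matrix with two rows whose column pairs are edges of the graph. It is radical for every graph, by \cite[Corollary 2.2]{HHH} or \cite{Oht}.

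\begin{proof}[\bf Proof of Theorem~\ref{thm:radical}]
Put $I=I_{\Delta_{G,3}}$. By Theorem~\ref{thm:main}, it suffices to prove that $I$ is radical. Assume $d=3$ in the first three steps.

\medskip
\noindent\textbf{Step 1. Positive multidegrees.}
Let $f\in\sqrt I$ be nonzero and homogeneous of multidegree $a$, and let $U=\{v:a_v>0\}$. Then $f$ involves only the columns in $U$. Extending matrices by zero columns shows that $f$ vanishes on the variety of the induced forest $G[U]$. The ideal of that forest is contained in $I$. We may therefore replace $G$ by $G[U]$ and assume that $a_v\ge1$ for all $v$.

Put
\[
J=\sum_{\deg v\ge2}I_3(X_{N_G[v]})\supseteq I,
\]
and write $[uwz]$ for the minor on the columns $u,w,z$. For distinct $u,w,z\in N_G(v)$ and any row index $i$, we have
\[
x_{iv}[uwz]=x_{iu}[vwz]-x_{iw}[vuz]+x_{iz}[vuw]\in I.
\]
A multiple of $[uwz]$ of multidegree $a$ has positive degree in $x_v$, so it lies in $I$. Hence $J_a=I_a$.

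\medskip
\noindent\textbf{Step 2. The local structure.}
Let $Y\subseteq\PP$ be the subscheme defined by $J$. Any $n$ points of $\PP^2$ avoid some line, so the $\GL_3$-translates of the chart $\{x_{1v}\ne0\text{ for all }v\}$ cover $\PP$. Since $Y$ is $\GL_3$-stable, it is enough to study this chart.

Write $x_v=(1,p_v)$ with $p_v\in\CC^2$. Root each tree of $G$, and put $z_e=p_w-p_v$ for the edge $e$ from a parent $v$ to a child $w$. Because $G$ is a forest, the vectors $z_e$ and the positions of the roots form a system of affine coordinates. Column operations turn $I_3(X_{N_G[v]})$ into the ideal of $2$-minors of $(z_e)_{e\ni v}$. So $J$ becomes the binomial edge ideal of the line graph of $G$, with the root positions as free variables. It follows that $Y$ is reduced.

Now consider the part of $Y$ in this chart on which $\{e:z_e\ne0\}$ is a given set $E'$. Suppose that $E'$ forms $\kappa$ trees. Within each tree the vectors $z_e$ are proportional, so $(z_e)$ has at most $|E'|+\kappa$ degrees of freedom. This is the number of vertices covered by $E'$, which is at most the number $n'$ of non-isolated vertices of $G$. Consequently
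\[
\operatorname{codim}Y\ge2|E(G)|-n'=\sum_{\deg v\ge2}\bigl(|N_G[v]|-2\bigr).
\]

\medskip
\noindent\textbf{Step 3. From local to global.}
Color $G$ properly with two colors. The stars centered at the vertices of one color are edge-disjoint. Applying Lemma~\ref{lem:count} to each color gives condition (ii) of Proposition~\ref{prop:saturation} for the sets $N_G[v]$. Condition (i) was checked in Step 2.

The form $f$ vanishes at every point of the reduced scheme $Y$. Therefore
\[
f\in H^0(\mathcal I_Y(a))=J_a=I_a.
\]
Since $\sqrt I$ is multigraded, this proves the theorem for $d=3$.

\medskip
\noindent\textbf{Step 4. More rows.}
For general $d$, both $I$ and $\sqrt I$ are $\GL_d$-stable and contain $I_4(X)$. By the Cauchy decomposition \cite{DEP},
\[
R/I_4(X)\cong\bigoplus_\lambda S_\lambda\CC^d\otimes S_\lambda\CC^n,
\]
where $\lambda$ runs over the partitions with at most three parts.

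If $\sqrt I/I\ne0$, then it contains a highest weight vector for $\GL_d$ whose weight is such a partition $\lambda$. Lift it to a weight vector $f\in\sqrt I\setminus I$. The degree of $f$ in the $i$th row is $\lambda_i$, so $f$ involves only the first three rows. It vanishes on the variety for $d=3$, and so it lies in the ideal for $d=3$. That ideal is contained in $I$, a contradiction.
\end{proof}

A point and line configuration is \emph{forest-like} if its lines are the vertex sets of edge-disjoint paths in a forest \cite[\S5]{CGMM}. Equivalently, its incidence graph is a forest. If the lines are $F_1,\dots,F_m$, then its circuit ideal is $I_4(X)+\sum_jI_3(X_{F_j})$. The radical of this ideal defines the combinatorial closure studied in \cite[Theorem 5.14]{CGMM}.

\begin{theorem}\label{thm:config}
For every $d\ge3$, the circuit ideal of a forest-like configuration is radical.
\end{theorem}

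\begin{proof}
By the argument of Step 4 we may take $d=3$. Deleting points keeps the incidence graph a forest, so as in Step 1 we need only consider positive multidegrees. Lines left with fewer than three points are discarded.

In the coordinates of Step 2, the ideals $I_3(X_{F_j})$ become the ideals of $2$-minors of generic $2\times(|F_j|-1)$ matrices in disjoint sets of variables. Thus $Y$ is reduced of codimension $\sum_j(|F_j|-2)$. Lemma~\ref{lem:count} and Proposition~\ref{prop:saturation} complete the proof.
\end{proof}

\begin{example}\label{ex:nonradical}
Let $G$ be the cycle $1,2,3,4,5$ and let $d=3$. By Example~\ref{ex:C5}, every point of $V_\Delta$ has a zero column or has rank at most two. Hence $f=x_{13}x_{15}[124]$ vanishes on $V_\Delta$.

Set $x_v=(1,p_v)$. Then $[uvw]=\omega_{uv}+\omega_{vw}+\omega_{wu}$, where $\omega_{uv}=\det(p_u,p_v)$. The ten quadrics $\omega_{uv}$ with $u<v$ are linearly independent. If $f$ were in $I_\Delta$, then $[124]$ would be a linear combination of the five dehomogenized generators. Each generator involves exactly one diagonal of the pentagon, and these diagonals are distinct. So only $[234]$ and $[451]$ could occur in the combination. Neither contains $\omega_{12}$, whereas $[124]$ does. Thus $I_\Delta$ is not radical.
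\end{example}

\section{Graphs with long induced cycles}\label{sec:long}

We first show that the hypothesis of Theorem~\ref{thm:main} is the weakest one under which collections describe the variety.

\begin{proposition}\label{prop:converse}
The equality $V_{\Delta_{G,r}}=\bigcup_\MS V_\MS$ holds if and only if $G$ is $5$-chordal.
\end{proposition}

\begin{proof}
One direction is Proposition~\ref{prop:cover}. For the other, let $Z=v_1,\dots,v_m$ be an induced cycle with $m\ge6$, and let $e_1,e_2,e_3$ be independent vectors. Assign $e_1$ to $v_1,v_2$, assign $e_2$ to $v_3,v_4$, and assign $e_3$ to $v_5,\dots,v_m$. Set all other columns to zero. Any three consecutive vertices of $Z$ include two with equal columns, so the resulting matrix $X$ lies in $V_\Delta$.

Suppose that $X\in V_\MS$. Then $Z\subseteq H$, and the columns of each cloud meeting $Z$ span one of the spaces $\CC e_i$. The edges $v_2v_3$, $v_4v_5$ and $v_mv_1$ are therefore long. The long edges of $Z$ form a closed trail in $H/\Pi$, so $v_2v_3$ lies on a cycle of $H/\Pi$ made of such edges. That cycle passes from $\CC e_1$ to $\CC e_2$ and must return, so it also uses $v_4v_5$ or $v_mv_1$. The corresponding line has rank three in $X$, a contradiction.
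\end{proof}

For arbitrary graphs, the problem contains the classification of realization spaces. The next result is in the spirit of \cite[Theorem 7.7]{CGMM} on grid hypergraphs, but the matroid that it produces is minimal.

\begin{theorem}\label{thm:universal}
For every simple matroid $N$ of rank three, there are a graph $G$ of maximum degree at most four and a minimal matroid $M$ for $\Delta=\Delta_{G,3}$ whose simplification is $N$. The space $\Gamma_M$ is open in $V_\Delta$ and is isomorphic to $\Gamma_N\times(\CC^*)^k$ for some $k$.
\end{theorem}

\begin{proof}
The vertices of $G$ are the pairs $(p,L)$, where $L$ is a rank-two flat of $N$ and $p\in L$. For each $L$, join the pairs with second entry $L$ by a path. For each $p$, join the pairs with first entry $p$ by a path. Let $M$ be the matroid in which $(p,L)$ is a copy of $p$. The closed neighborhood of $(p,L)$ consists of copies of points of $L$, so $M$ is dependent for $\Delta$.

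Let $M'\le M$ be dependent for $\Delta$. It has no loops, and the edges of the path of each flat $L$ are independent in it. By Lemma~\ref{lem:nbhd}, that path has rank two in $M'$.

Suppose that an edge joining $(p,L)$ to $(p,L')$ were independent in $M'$. Then the paths of $L$ and $L'$ would both span its closure, although their union has rank three in $M$. This contradicts $M'\le M$. So all copies of each point are parallel in $M'$, and all collinearities of $M$ hold in $M'$. Since $\rk M'\le3$, we get $M'=M$.

By minimality, $\Gamma_M$ is the set of $X\in V_\Delta$ in which every basis of $M$ is independent. This set is open. A realization of $M$ consists of a realization of $N$ and a nonzero scalar for each additional copy of a point.
\end{proof}

Taking the Fano matroid for $N$ gives a minimal matroid that is not realizable over $\CC$. Taking the MacLane matroid, with $d=3$, gives one minimal matroid that accounts for two components, neither of which contains a real realization. By Mn\"ev's theorem \cite{Mne}, the varieties $V_{\Delta_{G,3}}$ have arbitrarily complicated components. See \cite{Roy} for recent universality and non-reducedness results on sparse incidence systems.

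We leave the following open.

\begin{question}
Is $I_{\Delta_{G,3}}$ radical for every chordal graph $G$? Is $I_{\Delta_{G,r}}$ radical for every forest $G$ when $r\ge4$?
\end{question}

\end{document}
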